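# Blow-up, sharp lifespan and global solutions for the undamped critical Jordan–Moore–Gibson–Thompson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the critical JMGT–Westervelt equation on $\mathbb R^3$ with no damping, memory or feedback. For every smooth compactly supported initial profile, we determine the limit of $\varepsilon\log T_\varepsilon$, where $T_\varepsilon$ is the lifespan at amplitude $\varepsilon$. Every nonzero profile of nonnegative mass blows up at all small amplitudes. In contrast, profiles with a negative radiation field produce global solutions. We also prove small-data global existence in dimensions $n\ge4$.

## 1. Introduction and results

The JMGT–Westervelt equation is
$$\tau u_{ttt}+\alpha u_{tt}-c^2\Delta u-b\Delta u_t=k(u^2)_{tt},$$
with positive constants. It is *critical* when $\gamma:=\alpha-\tau c^2/b=0$. Rescaling then gives
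$$(1+\partial_t)\Box u=(u^2)_{tt},\qquad (u,u_t,u_{tt})|_{t=0}=(u_0,u_1,u_2),\tag{1}$$
where $\Box=\partial_t^2-\Delta$.

Bongarti and Lasiecka [3] stabilize the linearized critical equation from the boundary. They use the substitution $z=u+u_t$ of [14] to obtain a wave equation coupled to an ODE, estimate $z$ by wave methods, and recover $u$ from the ODE. We use this idea for a different problem: the fate of small nonlinear solutions when there is no dissipation at all.

### Previous results

See [10] for a recent survey.

- For $\gamma>0$, small solutions are global, on bounded domains [11] and on $\mathbb R^3$ [16].
- For $\gamma=0$, small solutions are global if a boundary feedback is added [4].
- On bounded domains, suitable *large* data blow up in $L^\infty$ [15].
- For the undamped critical equation with the Kuznetsov nonlinearity, Chen, Liu, Palmieri and Qin [6] prove blow-up and upper lifespan bounds for $n\le3$. They assume $\tau c>1$ and three integral sign conditions.
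- Global existence for that equation in dimensions $n\ge4$ is stated as open in [5, §1.1].

To my knowledge, neither a sharp lifespan nor a global existence theorem was known for the undamped critical Cauchy problem.

### New results

All data are real, smooth and supported in $\{|x|\le R\}$. The dimension is three except in Theorem 4. *Blow-up* means that the lifespan $T$ is finite, in which case $u$ is unbounded on $[0,T)\times\mathbb R^3$.

**Theorem 1 (data of any size).** If $\int(u_1+u_2-2u_0u_1)\,dx>0$, the solution of (1) blows up. Moreover, data that blow up are dense in $(C_c^\infty)^3$.

Now take data $\varepsilon f$, where $f=(f_0,f_1,f_2)\neq0$, and let $T_\varepsilon$ be the lifespan. Choose $R$ minimal for $f$. For $q\ge-R$ and $\omega\in S^2$, put
$$\mathcal Rh(\rho,\omega)=\int_{x\cdot\omega=\rho}h\,dS,\qquad Kh(q)=\int_{-R}^q e^{q'-q}h(q')\,dq',$$
$$Z_0(q,\omega)=\frac1{4\pi}\big[\mathcal R(f_1+f_2)-\partial_\rho\mathcal R(f_0+f_1)\big](-q,\omega),\qquad U_0=KZ_0 .$$
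Thus $U_0$ is the radiation field of the linearized solution. Let $\sigma_*\in(0,\infty]$ be the lifespan of
$$\mathcal U_\sigma=\tfrac12\big(\mathcal U^2-K(\mathcal U^2)\big),\qquad \mathcal U|_{\sigma=0}=U_0,\tag{2}$$
regarded as an ODE in the space $C_b$ of bounded continuous functions on $[-R,\infty)\times S^2$.

**Theorem 2 (sharp lifespan).** For every $f$,
$$\lim_{\varepsilon\downarrow0}\varepsilon\log T_\varepsilon=\sigma_* .$$
If the mass $\int(f_1+f_2)\,dx$ is nonnegative, then $T_\varepsilon<\infty$ for all small $\varepsilon$, and $\sigma_*<\infty$ unless $Z_0\equiv0$. Also $\sigma_*<\infty$ whenever $\int_{-R}^qZ_0\,dq'>0$ for some $(q,\omega)$.

This is an analogue of the John–Hörmander–Alinhac theorem for quasilinear waves [1, 7, 9]. It needs no symmetry or nondegeneracy assumption.

Measure the size of $f$ near the edge of its support by
$$\mu(q)=\sup\{|\partial^\alpha f_i(x)|:\ |x|\ge -q,\ |\alpha|\le20,\ i=0,1,2\}.$$
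This function is bounded, nondecreasing, and positive for $q>-R$.

**Theorem 3 (global solutions).** Suppose that, for some $c>0$,
$$U_0(q,\omega)\le-c\,\mu(q)^2\quad\text{on }[-R,R]\times S^2.\tag{3}$$
Then $T_\varepsilon=\infty$ for all small $\varepsilon>0$, and
$$\|u(t)\|_\infty\le C\varepsilon(1+t)^{-1}\big(1+\varepsilon\log(1+t)\big)^{-1/4}.$$

Condition (3) is stable under small perturbations supported in a fixed smaller ball.

**Example.** Let $\beta(x)=a(x)\exp(-1/(R^2-|x|^2))$ for $|x|<R$, extended by zero, where $a\in C^\infty(\mathbb R^3)$ is positive. *The solution with data $(0,0,\lambda\beta)$ blows up for every $\lambda>0$ and is global for all small $\lambda<0$.*

The first claim follows from Theorem 1. For the second, take $f=(0,0,-\beta)$. Then $-U_0\ge c\int_{x\cdot\omega\ge-q}\beta\,dx>0$ for $-R<q\le R$. When $h=R+q$ is small, integration over the ball with centre $(R-0.9h)\omega$ and radius $0.1h$ gives $-U_0\ge ch^3e^{-2/(3Rh)}$. Since $\mu^2\le Ce^{-0.9/(Rh)}$, condition (3) holds.

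The method also gives a short answer to the question in [5], for smooth compactly supported data.

**Theorem 4.** Let $n\ge4$ and $f\in C_c^\infty(\mathbb R^n)^3$. For small $\varepsilon$, the solution of (1) with data $\varepsilon f$ is global. The same holds for
$$(1+\partial_t)\Box\psi=\partial_tQ(\partial\psi),\tag{4}$$
where $Q$ is any quadratic form in $\partial\psi=(\psi_t,\nabla\psi)$. This includes the critical JMGT–Kuznetsov equation.

We do not decide global existence in $\mathbb R^3$ for all profiles with $\sigma_*=\infty$. Theorems 1–3 concern (1) only.

**Notation.** We write $r=|x|$, $\omega=x/r$, $q=t-r$, $\langle t\rangle=1+t$ and $\langle q\rangle=1+R+q$. The operator $\Box^{-1}$ solves the wave equation with zero data.

## 2. The reduction and a blow-up criterion

Put $z=u+u_t$ and $V=\Box^{-1}(u^2)$. Equation (1) is equivalent to
$$u_t+u=z,\qquad z=z^0+V_{tt},\qquad u(0)=u_0,\tag{5}$$
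where $z^0$ is the free wave with data
$$g_0=u_0+u_1-u_0^2,\qquad g_1=u_1+u_2-2u_0u_1 .$$
Solving the ODE gives
$$u=e^{-t}u_0+V_t+\int_0^te^{t'-t}(z^0-V_t)\,dt',\qquad V_t=\int_0^t\cos\big((t-t')|D|\big)u^2\,dt'.$$
For $m>n/2$ we have $\|u^2\|_{H^m}\le C\|u\|_\infty\|u\|_{H^m}$. Picard iteration in $H^m$ and Gronwall's inequality therefore give a unique smooth solution, supported in $q\ge-R$, which continues as long as $u$ is bounded.

The Friedlander radiation field of $z^0$ is [7, §6.2]
$$Z^0(q,\omega):=\lim_{r\to\infty}rz^0(r+q,r\omega)=\frac1{4\pi}[\mathcal Rg_1-\partial_\rho\mathcal Rg_0](-q,\omega).$$
Let $\Phi^0=\int_{-R}^qZ^0\,dq'$. The next lemma combines John's argument along a characteristic [8] with the Radon transform, as used in [17].

**Lemma 5.** Fix $\omega$ and $a>-R$, and let $T$ be the lifespan. Put $F(\rho,q)=\mathcal R[u^2(\rho+q,\cdot)](\rho,\omega)$. For $R\le\rho<T-a$, define
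$$B(\rho)=2\pi\int_{-R}^a(a-q)K\Phi^0\,dq+\frac12\int_R^\rho\!\int_{-R}^a(1-e^{q-a})F(\rho',q)\,dq\,d\rho'.$$
If $B(\rho_1)>0$, then $T\le a+\rho_1\exp(C/B(\rho_1))$, where $C=C(a,R)$.

*Proof.* Evaluate all Radon transforms at time $t=\rho+q$, with $\rho\ge R$. D'Alembert's formula gives $\mathcal Rz^0=2\pi\Phi^0$. It also gives
$$\mathcal RV\ge\frac12\int_R^\rho\!\int_{-R}^qF\,dq'\,d\rho',$$
because $F\ge0$ and the region of integration lies in the backward characteristic triangle.

By (5), $\mathcal Ru=2\pi K\Phi^0+\partial_q^2K\mathcal RV$. Integrating twice in $q$ yields
$$y(\rho):=\int_{-R}^a(a-q)\mathcal Ru\,dq\ge B(\rho).$$
For $q\le a$, the plane meets the support of $u$ within a disc of area $\pi(q+R)(2\rho+q+R)\le C\rho$. Hence $(\mathcal Ru)^2\le C\rho F$. Since $a-q\le C(1-e^{q-a})$, Cauchy–Schwarz gives $y^2\le C\rho B'$.

Thus $B'\ge B^2/(C\rho)$ for $\rho\ge\rho_1$. Integration proves the lemma. ∎

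**Proof of Theorem 1.** Suppose $T=\infty$. For $q\ge R$ we have $\Phi^0=\frac1{4\pi}\int g_1>0$. So $B(R)>0$ for large $a$, contradicting Lemma 5.

For density, start with any data supported in $|x|\le R_0$. Add to $u_2$ any positive multiple of a nonzero, nonnegative bump supported in $x_1>R_0$, and enlarge $R$. For $\omega=e_1$ and $a=-R_0$, the function $\Phi^0$ is nonnegative and not identically zero on $[-R,a]$. Again $B(R)>0$. ∎

## 3. Vector field estimates

Let $\Gamma$ range over the translations, the rotations $\Omega_{ij}$, the boosts $L_i=t\partial_i+x_i\partial_t$, and $S=t\partial_t+r\partial_r$. Write $|h|_k=\sum_{|I|\le k}|\Gamma^Ih|$.

We use the following standard facts [12; 7, Ch. 6]. The fields commute with $\Box$, except that $[\Box,S]=2\Box$. If $\bar\partial$ denotes $\partial_t+\partial_r$ and the angular part of $\nabla$, then
$$(1+|q|)|\partial h|+(1+t+r)|\bar\partial h|\le C|h|_1 .\tag{6}$$
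The Klainerman–Sobolev inequality is
$$\langle t\rangle^{(n-1)/2}(1+|q|)^{1/2}|h|\le C\big\||h|_{\lfloor n/2\rfloor+1}(t)\big\|_2 .\tag{7}$$

Boosts and scaling do not commute with the ODE in (5), but this causes no loss.

**Lemma 6.** If $u_t+u=z$, then
$$|u|_k(t,x)\le Ce^{-t/2}|u|_k(0,x)+C\int_0^te^{-(t-t')/2}|z|_k(t',x)\,dt'.$$

*Proof.* The commutator $[\partial_t,\Gamma^I]$ is a sum of words of the same length with fewer boost or scaling factors. Thus $\mathbf u=(\Gamma^Iu)_{|I|\le k}$ satisfies $(\partial_t+1+\mathcal N)\mathbf u=(\Gamma^Iz)_{|I|\le k}$ for a constant nilpotent matrix $\mathcal N$. Apply Duhamel's formula. ∎

In particular, nondecreasing $L^2$ bounds pass from $z$ to $u$. So do pointwise bounds by powers of $\langle t\rangle$ and $\langle q\rangle$.

**Proof of Theorem 4.** Let $m=n+4$. For (1), we have $\Box V_t=2u(z-u)$ and $z=z^0+\partial_tV_t$. Each $\Gamma^Iz^0$ is $O(\varepsilon)$ in $L^2$, since $C_c^\infty\subset\dot H^{-1}$. Put
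$$E(t)=\sup_{t'\le t}\big\|(|u|_m+|z|_m)(t')\big\|_2.$$
The energy inequality, Lemma 6 and (7) give
$$E(t)\le C\varepsilon+C\int_0^t\langle t'\rangle^{-(n-1)/2}E(t')^2\,dt'.$$
The weight is integrable, so $E\le C'\varepsilon$ by continuity. The solution is therefore global.

For (4), put $z=\psi+\psi_t$. Writing $Q$ also for the associated bilinear form, we have
$$\psi_t=z-\psi,\qquad \Box z=2Q(\partial\psi,\partial z-\partial\psi).$$
This is a locally Lipschitz semilinear system for $(\psi,z,z_t)\in H^{m+1}\times H^{m+1}\times H^m$. The same inequality holds with $(\partial\psi,\partial z)$ in place of $(u,z)$, and the $L^2$ norms of $\psi,z$ grow at most linearly. ∎

From now on $n=3$, the data are $\varepsilon f$, and $\delta=1/100$. We work on an interval $[0,T)$, with $T\le T_\varepsilon$, under the bootstrap assumption
$$|z|\le A\varepsilon\langle t\rangle^{-1}.\tag{H1}$$
Constants may depend on $A$ and $f$, but not on $\varepsilon$ or $T$. We take $\varepsilon$ small depending on $A$ and $f$.

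Kirchhoff's formula gives
$$|z^0|_8\le C\varepsilon\mu(q)\langle t\rangle^{-1}\mathbf 1_{|q|\le R},\tag{8}$$
with $C$ independent of $A$. For $0<\nu<1/4$ and $h$ supported in $q\ge-R$, we also have
$$|h|\le\langle t\rangle^{-2+2\nu}\langle q\rangle^{-1}\quad\Longrightarrow\quad|\Box^{-1}h|\le C\langle t\rangle^{-1+3\nu}.\tag{9}$$
Indeed, positivity of $\Box^{-1}$ and the radial solution formula bound $|\Box^{-1}h|$ by
$$\frac Cr\int_{|t-r|}^{t+r}(1+\xi)^{-1+2\nu}d\xi\int_{-R}^q\frac{dq'}{\langle q'\rangle}\le C\langle t\rangle^{-1+2\nu}\log(2+t).$$
Only values of $h$ with $q'\le q$ enter this estimate.

**Proposition 7.** Under (H1), for $t<T$,
$$|u|_5\le C\varepsilon\mu(q)\langle t\rangle^{-1+\delta},\qquad |V|_5\le C\varepsilon^2\mu(q)^2\langle t\rangle^{-1+\delta},\tag{10}$$
$$|u|_3\le C\varepsilon\langle t\rangle^{-1+\delta}\langle q\rangle^{-2}.\tag{11}$$

*Proof.* We follow Lindblad's scheme [13]. For $h$ supported in $q\ge-R$,
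$$\langle t\rangle\|\partial h(t)\|_\infty\le C\sup_{t'\le t}\||h|_1\|_\infty+C\int_0^t\Big(\langle t'\rangle\|\Box h\|_\infty+\langle t'\rangle^{-1}\||h|_2\|_\infty\Big)dt'.\tag{12}$$
Where $t\le2$ or $r\le t/2$, this follows from (6). Elsewhere, integrate
$$(\partial_t+\partial_r)(\partial_t-\partial_r)(rh)=r\Box h+r^{-1}\Delta_\omega h$$
backward along the outgoing ray until it reaches that region, and use (6).

Define $w_k=|u|_k+|z|_k$ and
$$n_k(t)=\sup_{t'\le t}\langle t'\rangle\|w_k(t')\|_\infty,\qquad E_k(t)=\varepsilon+\sup_{t'\le t}\sum_{|I|\le k}\|\partial\Gamma^IV_t(t')\|_2 .$$
By Lemma 6, (8) and (H1), we have $n_0\le C\varepsilon$ and $\|w_k\|_2\le CE_k$ for $k\le 8$. Also,
$$|\Box\Gamma^IV_t|\le C\sum_{i+j\le|I|}w_iw_j.$$

Assume temporarily that $E_8\le2\varepsilon\langle t\rangle^{1/4}$. Apply (7) and integrate radially from $r=t+R$ to obtain $|V_t|_6\le C\varepsilon\langle t\rangle^{-1/4}$. Then (12) gives, for $k\le4$,
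$$n_k\le C\varepsilon+C\int_0^t\langle t'\rangle^{-1}\sum_{i+j\le k}n_in_j\,dt'.$$
Since $n_0\le C\varepsilon$, induction and Gronwall's inequality yield $n_4\le C\varepsilon\langle t\rangle^{C\varepsilon}$.

For $k\le8$, the energy inequality now gives
$$E_k\le C\varepsilon+C\varepsilon\int_0^t\langle t'\rangle^{-1}\big(E_k+\langle t'\rangle^{C\varepsilon}E_{k-1}\big)dt',\qquad E_{-1}=0.\tag{13}$$
Hence $E_8\le C\varepsilon\langle t\rangle^{C\varepsilon}$. Reinserting these bounds in the energy inequality gives $E_8\le\varepsilon+C\varepsilon^2\langle t\rangle^{1/4}$, which removes the temporary assumption by continuity.

Next let $-R<a\le-R/2$. The energy inequality and Lemma 6 also apply in the exterior region $r\ge t-a$, where the data are $O(\varepsilon\mu(a))$. Using the known bounds for $n_0$ and $n_4$, we obtain (13) for the exterior energies, with initial term $C\varepsilon\mu(a)$. Thus
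$$\|w_8\|_{L^2(r\ge t-a)}\le C\varepsilon\mu(a)\langle t\rangle^{C\varepsilon}.$$
Sobolev's inequality on spheres and radial integration give $r|h(r\omega)|\le C\||h|_3\|_{L^2(|y|\ge r)}$. Use this for $q\le-R/2$, and use (7) elsewhere. The result is
$$w_5\le C\varepsilon\mu(q)\langle t\rangle^{-1+\delta/3}\langle q\rangle^{-1/2}.$$

Apply (9), with $\nu=\delta/3$, to $\Box\Gamma^IV$. The data of $\Gamma^IV$ contribute $O(\varepsilon^2\mu^2/\langle t\rangle)$ by Kirchhoff's formula. This proves (10).

Finally, (6) gives $|V_{tt}|_3\le C\langle q\rangle^{-2}|V|_5$. Now (5), (8) and Lemma 6 give (11). ∎

## 4. Equations in the wave zone

Use coordinates $(s,q,\omega)$ with $s=\log r$. Then
$$\partial_q=\partial_t,\qquad \partial_s=r(\partial_t+\partial_r)=\frac r{t+r}\Big(S+\sum\omega_iL_i\Big),$$
and
$$r^2\Box h=2\partial_s\partial_q(rh)-Ph,\qquad P=\partial_s^2+\partial_s+\Delta_\omega.\tag{14}$$
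Define the wave zone
$$\mathcal D=\{q\ge-R,\ s\ge s(q),\ t<T\},\qquad s(q)=\log\big((1+R)\langle q\rangle^4\big).$$
We call $s=s(q)$ its *entrance*. In $\mathcal D$ we have $r\approx\langle t\rangle$ and $\langle q\rangle\le r^{1/4}$. A point stays in $\mathcal D$ when $q$ is decreased to $-R$, or when $s$ is decreased to $s(q)$.

On $\mathcal D$, set
$$\Phi=\Phi^0+rV_t,\quad Z=\Phi_q,\quad U=KZ,\quad \Psi=K\Phi=\int_{-R}^qU\,dq',\quad W=K(U^2).$$

**Lemma 8.** Under (H1), we have $|Z|+|U|\le C\varepsilon$ in $\mathcal D$, and
$$Z_s=U(Z-U)+\eta_1,\qquad U_s=\tfrac12(U^2-W)+\eta_2,\qquad \Psi_s=\tfrac12W+\eta_3,\tag{15}$$
$$|\eta_i|+|\partial_s\eta_i|\le C\varepsilon^2\mu(q)^2r^{-3/4},\qquad |\partial_s^j(ru-U)|\le C\varepsilon/r\quad(j\le2).\tag{16}$$
At the entrance,
$$|Z-\varepsilon Z_0|+|U-\varepsilon U_0|\le C\varepsilon^2\mu(q)^2\langle q\rangle^{-3/2},\qquad \Big|\Psi-\varepsilon\int_{-R}^qU_0\Big|\le C\varepsilon^2,\tag{17}$$
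and $W\le C\varepsilon^2\langle q\rangle^{-3}$. Finally, with $C_0$ independent of $A$,
$$\langle t\rangle|z|\le C_0\big(\varepsilon+\sup_{\mathcal D}|Z|\big)\quad\text{for all }t<T.\tag{18}$$

*Proof.* By (14), $2\partial_s\partial_q(rz^0)=Pz^0$. Integrate in $q$ over the bounded support of $z^0$, and then in $s$ from infinity. By (8),
$$|\partial_s^j\partial_q^k(rz^0-Z^0)|\le C\varepsilon\mu(q)/r\qquad(j\le2,\ k\le1).$$
The same bounds hold for $d:=ru-U=K(rz^0-Z^0)$. Since $rz-Z=rz^0-Z^0$, (H1) gives $|Z|+|U|\le C\varepsilon$.

Applying (14) to $V$ gives
$$\Phi_s=\tfrac12U^2+\eta,\qquad \eta=\tfrac12d(2ru-d)+\tfrac12PV.$$
Now $U_q=Z-U$ and $K\partial_q(U^2)=U^2-W$. So (15) holds with $\eta_1=\eta_q$, $\eta_2=K\eta_q$ and $\eta_3=K\eta$. The error bounds follow from (10).

By (6) and (10),
$$|\partial_t^jV|\le C\varepsilon^2\mu^2\langle t\rangle^{-1+\delta}\langle q\rangle^{-j}\qquad(j=1,2).$$
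Also $Z^0-\varepsilon Z_0=O(\varepsilon^2\mu^2)$ is supported in $|q|\le R$. At the entrance and outside $\mathcal D$, we have $\langle t\rangle\le C\langle q\rangle^4$. These facts give the entrance bounds. They also give $|V_{tt}|\le C\varepsilon^2/\langle t\rangle$ outside $\mathcal D$, which together with (8) proves (18). ∎

## 5. Proof of Theorem 2

### The reduced equation

Solve $\mathcal Z_\sigma=(K\mathcal Z)(\mathcal Z-K\mathcal Z)$ in $C_b$, with $\mathcal Z(0)=Z_0$. Then $K\mathcal Z$ solves (2), so $K\mathcal Z=\mathcal U$. The equation $\mathcal Z_\sigma=\mathcal U(\mathcal Z-\mathcal U)$ is linear in $\mathcal Z$, so $\mathcal Z$ exists on $[0,\sigma_*)$.

Put $\mathcal P=\int_{-R}^q\mathcal U$ and $\mathcal F=\int_{-R}^q\mathcal Z=\mathcal U+\mathcal P$. Then
$$\mathcal F_\sigma=\tfrac12\mathcal U^2,\qquad \mathcal P_\sigma=\tfrac12K(\mathcal U^2).\tag{19}$$
On compact subintervals of $[0,\sigma_*)$ we have $|\mathcal U|\le Ce^{-q/2}$. To see this, apply Gronwall's inequality with the weight $\min(e^{q/2},M)$, for which $K$ has norm at most $2$, and let $M\to\infty$.

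**Lemma 9.** If $\sigma_*<\infty$, there are $q_1$ and $\omega_*$ such that
$$I(\sigma):=\int_0^\sigma\!\int_{-R}^{q_1}\mathcal U(\sigma',q,\omega_*)^2\,dq\,d\sigma'\longrightarrow\infty\quad\text{as }\sigma\uparrow\sigma_*.$$

*Proof.* First, $\mathcal U$ is unbounded above. Otherwise choose $M$ with $\mathcal U\le M$ and $|U_0|\le M$. By (2), $m(\sigma)=\sup(-\mathcal U-M)_+$ satisfies
$$m(\sigma)\le\tfrac12\int_0^\sigma\big((M+m)^2-M^2\big)d\sigma'.$$
Hence $m=0$. Then $\mathcal U$ is bounded and continues past $\sigma_*$, a contradiction.

We have $\mathcal U_\sigma\le\mathcal U^2/2$, and $U_0\to0$ uniformly as $q\to\infty$. So $\mathcal U$ is bounded above for $q\ge q_1$, if $q_1$ is large. Consequently $\mathcal U\to+\infty$ along a sequence converging to some $(\sigma_*,q_*,\omega_*)$ with $q_*\le q_1$. Integrating $\mathcal U_\sigma\le\mathcal U^2/2$ backward from these points and passing to the limit gives
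$$\mathcal U(\sigma,q_*,\omega_*)\ge\frac2{\sigma_*-\sigma}.\tag{20}$$

Fix $\omega_*$, restrict to $q\le q_1$, and suppose that $I$ is bounded. By (19), $\mathcal P$ is bounded and $\mathcal F$ is bounded below. Choose a constant $C$ with $\Theta=\mathcal F+C\ge1$. Then $\Theta-\mathcal U$ is bounded, and
$$\partial_\sigma\frac{\mathcal Z}{\Theta^2}=\frac{\mathcal U(\Theta-\mathcal U)}{\Theta}\,\frac{\mathcal Z}{\Theta^2}-\frac{\mathcal U^2}{\Theta^2}.$$
The coefficient and the source are bounded. Hence $\partial_q(1/\Theta)=-\mathcal Z/\Theta^2$ is bounded. By (20),
$$1/\Theta\le C(\sigma_*-\sigma+|q-q_*|).$$
Therefore $\iint\Theta^2=\infty$, which contradicts the boundedness of $I$. ∎

### Lower bound

Fix $\sigma_1<\sigma_*$ and assume (H1) with $T\le e^{\sigma_1/\varepsilon}-R$. Then $\varepsilon s\le\sigma_1$ in $\mathcal D$. Let $X(s)$ be the supremum of $|Z-\varepsilon\mathcal Z(\varepsilon s,q,\omega)|$ over the slice of $\mathcal D$ at $s$.

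By (17) and the decay of $\mathcal U$, this difference at the entrance is at most
$$C\varepsilon^2+C\varepsilon^2s(q)e^{-q/2}\le C\varepsilon^2.$$
Integrating (15) gives $X(s)\le C\varepsilon^2+C\varepsilon\int^sX$. Hence $X\le C\varepsilon^2$, and
$$ru=\varepsilon\,\mathcal U(\varepsilon\log r,q,\omega)+O(\varepsilon^2+\varepsilon/r)\quad\text{in }\mathcal D.\tag{21}$$

Choose $A=2C_0(2+\sup_{\sigma\le\sigma_1}\|\mathcal Z\|_\infty)$. Then (18) improves (H1) by a factor of $2$. By continuity, (H1) and (21) hold up to time $e^{\sigma_1/\varepsilon}-R$. Thus $\liminf\varepsilon\log T_\varepsilon\ge\sigma_*$.

### Upper bound

Suppose $\sigma_*<\infty$, and take $q_1,\omega_*$ from Lemma 9. Fix $0<\sigma_2<\sigma_1<\sigma_*$. We apply Lemma 5 with $\omega=\omega_*$, $a=q_1+1$ and $\rho_1=e^{\sigma_2/\varepsilon}$.

On the plane $x\cdot\omega_*=\rho$ we have $dS=r\,dr\,d\varphi$. With $q'=\rho+q-r$,
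$$F(\rho,q)=\int_0^{2\pi}\!\int_{-R}^q\frac{(ru)^2}r\,dq'\,d\varphi.$$
Here $r=\rho+O(1)$ and $x/r=\omega_*+O(\rho^{-1/2})$. By (21) and uniform continuity of $\mathcal U$ on compact sets,
$$F(\rho,q)\ge\frac{2\pi\varepsilon^2}\rho\Big(\int_{-R}^{q_1}\mathcal U(\varepsilon\log\rho,q',\omega_*)^2dq'-o(1)\Big),$$
uniformly for $q_1\le q\le q_1+\frac12$ and $e^{1/\sqrt\varepsilon}\le\rho\le\rho_1$.

The first term of $B$ is $O(\varepsilon)$. Therefore
$$B(\rho_1)\ge\varepsilon\big(cI(\sigma_2)-C-o(1)\big),$$
with $c,C$ independent of $\sigma_2$. For $\sigma_2$ close to $\sigma_*$, Lemma 5 gives
$$\limsup_{\varepsilon\downarrow0}\varepsilon\log T_\varepsilon\le\sigma_2+\frac{C}{cI(\sigma_2)-C}.$$
Letting $\sigma_2\uparrow\sigma_*$ proves the limit.

### The blow-up conditions

Suppose $\sigma_*=\infty$. By (19) and Cauchy–Schwarz, $\mathcal P_\sigma\ge c_q\mathcal P^2$ with $c_q>0$. This forces $\mathcal P\le0$. Then $\mathcal U\ge\mathcal F$, so $\mathcal F_\sigma\ge\mathcal F_+^2/2$, which forces $\mathcal F\le0$. In particular $\int_{-R}^qZ_0\le0$ everywhere.

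For $q\ge R$, we have $\mathcal F(0,q,\omega)=\frac1{4\pi}\int(f_1+f_2)$. Suppose this is nonnegative. Since $\mathcal F$ is nondecreasing in $\sigma$, it vanishes for $q\ge R$, and so does $\mathcal U$ by (19). Equation (2) then gives $K(U_0^2)=0$ there. Hence $U_0\equiv0$ and $Z_0\equiv0$.

It remains to prove blow-up when $Z_0\equiv0$. Separate the even and odd parts of $Z_0$ under $(q,\omega)\mapsto(-q,-\omega)$. Injectivity of $\mathcal R$ gives $f=(f_0,-f_0,f_0)$. Then $\int g_1=2\varepsilon^2\int f_0^2>0$, and Theorem 1 applies. ∎

## 6. Proof of Theorem 3

Equation (2) preserves negativity, but the true solution can develop a positive tail behind its negative pulse. We show that this tail has size at most $C\varepsilon^2q^{-2}$ at the entrance. The pulse then makes it negative within an $s$-interval of length $O(q^2/\varepsilon)$, before it can grow. The exponent $-2$ is needed without loss.

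In addition to (H1), assume
$$U\le\theta(q):=\varepsilon^{3/2}\langle q\rangle^{-2}\quad\text{in }\mathcal D.\tag{H2}$$
We improve both assumptions. In Steps 1–5, all points lie in $\mathcal D$ and $\omega$ is fixed. Norms are taken in $q'\in[-R,q]$ at fixed $s$, and all bounds are uniform in $q$ and $\omega$.

For $q\ge R$ we have $U_0(q)=e^{R-q}U_0(R)$. So (3) implies $U_0\le0$ everywhere, and $-C\le\int_{-R}^qU_0\le-c$ for $q\ge R$.

**Step 1: negativity persists.** While $U<0$, (15) gives $U_s\le-C\varepsilon U+|\eta_2|$. By (16), for $s_1\ge s(q)$ and $q>-R$,
$$\int_{s_1}^s e^{C\varepsilon(s'-s_1)}|\eta_2|\,ds'<C_1\varepsilon^2\mu(q)^2\langle q\rangle^{-3}.$$
Thus, once $U\le-C_1\varepsilon^2\mu^2\langle q\rangle^{-3}$, it stays negative for all later $s$. By (3) and (17), this condition holds at the entrance for $-R<q\le R$.

**Step 2: an $L^1$ bound.** By (15)–(17), $\Psi\ge-C\varepsilon$. Together with (H2), this gives
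$$|\Psi|\le\|U\|_1=-\Psi+2\|U_+\|_1\le C\varepsilon.\tag{22}$$

**Step 3: the tail becomes negative.** Fix $q>R$ and a large constant $\Lambda$. Suppose that the segment
$$s(q)\le s\le s(q)+\Lambda\langle q\rangle^2/\varepsilon$$
lies in $\mathcal D$, and that $U>-\theta$ on it. Then $|U|\le\theta$ there. Integrating the equation for $U$ over the segment gives, for small $\varepsilon$,
$$\int W\,ds\le\Lambda\varepsilon^2+4\varepsilon^{3/2}+C\varepsilon^2\le5\varepsilon^{3/2}.$$
The equation for $\Psi$ and (17) therefore give $\Psi(s,q)\le-c\varepsilon$ throughout the segment.

Let $J(s)=\int_{-R}^q\Psi\,dq'$. Since $W_q=U^2-W$ and $\|U\|_2^2\ge\Psi^2/\langle q\rangle$,
$$J_s=\tfrac12\|U\|_2^2-\tfrac12W+O(\varepsilon^2r^{-1/2})\ge\frac{c^2\varepsilon^2}{2\langle q\rangle}-\tfrac12W-C\varepsilon^2r^{-1/2}.$$
So $J$ increases by at least $\frac12c^2\Lambda\varepsilon\langle q\rangle-3\varepsilon^{3/2}$. But $|J|\le C\varepsilon\langle q\rangle$ by (22). This is a contradiction for a large $\Lambda$ independent of $\varepsilon$ and $q$.

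Hence $U\le-\theta$ somewhere on the segment, and Step 1 applies from that point. It follows that $U>0$ is possible only for $s\le s(q)+\Lambda\langle q\rangle^2/\varepsilon$. In that range $1+\varepsilon s\le C\langle q\rangle^2$. By (H2),
$$\int_{s(q)}^sU_+\,ds'\le C\varepsilon^{1/2},\qquad U_+\le\frac{C\varepsilon^{3/2}}{1+\varepsilon s}.\tag{23}$$

**Step 4: improvement of (H1).** Set
$$m(s)=\varepsilon(1+\|U_0\|_\infty)+C_2\varepsilon^2(1-e^{-3s/4}),$$
with $C_2$ so large that $m'>|\eta_2|$. At the entrance, $U>-m$.

Suppose $U=-m$ somewhere, and take the least such $s$ in a compact region $\{q\le\bar q,\ s(q)\le s\le\bar s\}\subset\mathcal D$. At that point $W\le m^2=U^2$, so $(U+m)_s>0$. This is impossible at a first zero. Thus $|U|\le\varepsilon(2+\|U_0\|_\infty)$.

Wherever $|Z|>|U|$, (15) gives
$$\partial_s|Z|\le U|Z|+U^2+|\eta_1|\le2U_+|Z|+|\eta_1|.$$
By (17) and (23), $|Z|\le C_3\varepsilon$ for small $\varepsilon$, with $C_3$ independent of $A$. Fix $A=2C_0(1+C_3)$. Then (18) improves (H1) by a factor of $2$.

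**Step 5: decay in $s$.** We use the homogeneity of (2), in the spirit of Bénilan and Crandall [2]. Put
$$N=U^2-W=W_q,\qquad Y=\tfrac12(s+\varepsilon^{-1})N+U.$$
Then $N_s=(1-K)(UN+2U\eta_2)$, and
$$Y_s=UY-K(UY)+\eta_2+(s+\varepsilon^{-1})(1-K)(U\eta_2).$$
The last two terms have $L^1$ norm at most $C\varepsilon^2(1+\varepsilon s)e^{-s/2}$. At the entrance, $|Y|\le C\varepsilon\langle q\rangle^{-3/2}$ by Lemma 8.

Integrate the resulting inequality for $|Y|$ from the entrance, and then integrate in $q$. Since $\|Kh\|_1\le\|h\|_1$ and $U+|U|=2U_+$, Fubini's theorem gives
$$\|Y(s)\|_1\le C\varepsilon+2\int^s\|U_+(s')\|_\infty\|Y(s')\|_1\,ds'.$$
At earlier $s'$, the norms here are restricted to the part of $[-R,q]$ lying in $\mathcal D$. By (23) and Gronwall's inequality,
$$\|Y\|_1\le C\varepsilon(1+\varepsilon s)^{C\sqrt\varepsilon}\le C\varepsilon(1+\varepsilon s)^{1/4}.$$
With (22), this gives
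$$W\le\|N\|_1\le C\varepsilon^2(1+\varepsilon s)^{-3/4}.$$

We have $|U|+|U_q|\le C\varepsilon$ and $U|_{q=-R}=0$. Hence $|U(q')|\ge|U(q)|/2$ on an interval of length $c|U(q)|/\varepsilon\le1$ ending at $q$. It follows that $|U|^3\le C\varepsilon W$, so
$$|U|\le C\varepsilon(1+\varepsilon s)^{-1/4}.\tag{24}$$

Let $G=(ru)^2$. By (10) and (16), $\|\partial_s^j(G-U^2)\|_1\le C\varepsilon^2r^{-1/2}$ for $j\le2$. Moreover,
$$(U^2)_s=UN+2U\eta_2,\qquad (U^2)_{ss}=U_sN+UN_s+2(U\eta_2)_s.$$
Since $\|U\|_\infty\|N\|_1\le C\varepsilon^3/(1+\varepsilon s)\le C\varepsilon^2/(1+s)$, we obtain
$$\|G\|_1\le C\varepsilon^2,\qquad \|G_s\|_1+\|G_{ss}\|_1\le\frac{C\varepsilon^2}{1+s}.\tag{25}$$

**Step 6: the tail bound without loss.** We claim that, for some $\ell_0=\ell_0(R)$,
$$|rV_{tt}(t,x)|\le C\varepsilon^2\ell^{-2}\quad\text{if }\ \ell:=t-r\ge\ell_0,\quad t\le\ell^5,\quad t<T.\tag{26}$$
Treat $\ell$ as a fixed parameter when differentiating. Choose a smooth $\chi$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. Write $V=V_1+V_2$, where $V_1=\Box^{-1}(\chi(q/\ell)u^2)$.

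The source of $V_2$ vanishes near $t=0$. By (11), its second time derivative is at most $C\varepsilon^2\ell^{-3}\langle t\rangle^{-2+2\delta}\langle q\rangle^{-1}$. So (9) gives
$$|r\partial_t^2V_2|\le C\varepsilon^2\ell^{-3}t^{3\delta}\le C\varepsilon^2\ell^{-2}.$$

For $V_1$, use the retarded potential, and parametrize the backward cone by $(q',\omega')$. Its point $y=r'\omega'$ satisfies $|y|+|x-y|=p:=t-q'$. With $\kappa=p-x\cdot\omega'$, this gives
$$r'=\frac{p^2-r^2}{2\kappa},\qquad \frac{dy}{|x-y|}=\frac{r'^2\,dq'\,d\omega'}\kappa.$$
Thus, with $s'=\log r'$,
$$V_1(t,x)=\frac1{4\pi}\int_{S^2}\int_{-R}^{\ell/2}\chi(q'/\ell)\,\frac{G(s',q',\omega')}\kappa\,dq'\,d\omega'.$$

In this integral $\kappa\ge p-r\ge\ell/2$ and $r'\ge\ell/4$. In particular, the source times $r'+q'$ are positive. Also,
$$0<\partial_ps'=\frac1{p-r}+\frac1{p+r}-\frac1\kappa\le\frac C\ell,\qquad|\partial_p^2s'|\le\frac C{\ell^2}.\tag{27}$$
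Let $\kappa_0=t-x\cdot\omega'$, so that $\kappa\ge\kappa_0/2$. Differentiating under the integral gives
$$|\partial_t^2V_1|\le C\int_{S^2}\int_{-R}^{\ell/2}\Big(\frac G{\kappa_0^3}+\frac{|G_s|+|G_{ss}|}{\ell^2\kappa_0}\Big)dq'\,d\omega'.\tag{28}$$

To apply (25), we must remove the dependence of $s'$ on $q'$. By (11),
$$|\partial_s^jG|\le C\varepsilon^2\ell^{1/10}\langle q'\rangle^{-4}\qquad(j\le3)$$
at all times up to $t$. Put $\bar q=\ell^{1/5}$. For $j\le2$, the range $q'>\bar q$ contributes $O(\varepsilon^2\ell^{-1/2})$ to $\int|\partial_s^jG|\,dq'$.

For $q'\le\bar q$, replace $s'$ by its value $\bar s$ at $\bar q$. By (27), $0\le s'-\bar s\le C\ell^{-4/5}$. This replacement only decreases the time, and it changes each integral by $O(\varepsilon^2\ell^{-1/2})$.

For large $\ell_0$, the point $(\bar s,\bar q,\omega')$ lies in $\mathcal D$, because $e^{\bar s}\ge\ell/4$. Hence (25) gives, for each $\omega'$,
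$$\int_{-R}^{\ell/2}G\,dq'\le C\varepsilon^2,\qquad\int_{-R}^{\ell/2}(|G_s|+|G_{ss}|)\,dq'\le\frac{C\varepsilon^2}{\log\ell}.$$
Finally,
$$\int_{S^2}\frac{d\omega'}{\kappa_0^3}\le\frac\pi{r\ell^2},\qquad\int_{S^2}\frac{d\omega'}{\kappa_0}=\frac{2\pi}r\log\frac{t+r}\ell\le\frac{C\log\ell}r.$$
Inserting these bounds in (28) proves (26).

**Step 7: improvement of (H2).** At the entrance, write $U=KZ^0+K(rV_{tt})$. Since $U_0\le0$, we have $KZ^0\le C\varepsilon^2e^{-q}$.

For large $q$, estimate the second term by (26) on $q/2\le q'\le q$. The range $q'<q/2$ contributes $O(\varepsilon^2r^\delta e^{-q/2})$ by (10). For bounded $q$, use (17). In all cases,
$$U(s(q),q,\omega)\le C\varepsilon^2\langle q\rangle^{-2}.$$
Now $\partial_sU_+\le\frac12U_+^2+|\eta_2|$. By (16), (H2) and (23),
$$U_+\le C\varepsilon^2\langle q\rangle^{-2}+\tfrac12\theta\int U_+\,ds\le C\varepsilon^{1/2}\theta\le\tfrac12\theta.$$

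**Conclusion.** Both (H1) and (H2) hold for short times, when $\mathcal D$ is empty. We have improved both, independently of $T$. By continuity they hold on $[0,T_\varepsilon)$. Thus $u$ is bounded and $T_\varepsilon=\infty$.

The stated decay follows from (24) and (16) in $\mathcal D$. Outside $\mathcal D$ we have $\langle q\rangle\ge c\langle t\rangle^{1/4}$, and it follows from (11). ∎

## References

1. S. Alinhac, *Blowup of small data solutions for a class of quasilinear wave equations in two space dimensions, II*, Acta Math. 182 (1999).
2. P. Bénilan, M. G. Crandall, *Regularizing effects of homogeneous evolution equations*, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.
3. M. Bongarti, I. Lasiecka, *Boundary stabilization of the linear MGT equation with feedback Neumann control*, arXiv:2012.04742.
4. M. Bongarti, I. Lasiecka, *Boundary feedback stabilization of a critical nonlinear JMGT equation with Neumann-undissipated part of the boundary*, arXiv:2112.15472.
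5. W. Chen, Y. Liu, M. Luo, *Large time asymptotic behavior for the weakly damped Jordan–Moore–Gibson–Thompson equation*, arXiv:2603.26159.
6. W. Chen, Y. Liu, A. Palmieri, X. Qin, *The influence of viscous dissipations on the nonlinear acoustic wave equation with second sound*, arXiv:2211.00944.
7. L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations*, Springer, 1997.
8. F. John, *Blow-up for quasilinear wave equations in three space dimensions*, Comm. Pure Appl. Math. 34 (1981).
9. F. John, *Existence for large times of strict solutions of nonlinear wave equations in three space dimensions for small initial data*, Comm. Pure Appl. Math. 40 (1987).
10. B. Kaltenbacher, *On the Jordan–Moore–Gibson–Thompson equation of nonlinear acoustics*, arXiv:2604.06340.
11. B. Kaltenbacher, I. Lasiecka, M. Pospieszalska, *Well-posedness and exponential decay of the energy in the nonlinear Jordan–Moore–Gibson–Thompson equation arising in high intensity ultrasound*, Math. Models Methods Appl. Sci. 22 (2012).
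12. S. Klainerman, *Uniform decay estimates and the Lorentz invariance of the classical wave equation*, Comm. Pure Appl. Math. 38 (1985).
13. H. Lindblad, *Global solutions of quasilinear wave equations*, Amer. J. Math. 130 (2008).
14. R. Marchand, T. McDevitt, R. Triggiani, *An abstract semigroup approach to the third-order Moore–Gibson–Thompson partial differential equation arising in high-intensity ultrasound*, Math. Methods Appl. Sci. 35 (2012).
15. V. Nikolić, M. Winkler, *$L^\infty$ blow-up in the Jordan–Moore–Gibson–Thompson equation*, arXiv:2402.01595.
16. R. Racke, B. Said-Houari, *Global well-posedness of the Cauchy problem for the 3D Jordan–Moore–Gibson–Thompson equation*, Commun. Contemp. Math. 23 (2021).
17. B. Yordanov, Q. S. Zhang, *Finite time blow up for critical wave equations in high dimensions*, J. Funct. Anal. 231 (2006).
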